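\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Sph{\mathbb S^{N-1}}
\def\W{\mathcal W}
\def\B{\mathcal B}
\def\1{\mathbf 1}
\def\e{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{\bf Reaction-diffusion equations in periodic media:\\ the motion of level sets, with optimal error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study space-periodic reaction-diffusion-advection equations in $\R^N$ of Fisher-KPP, ignition or bistable type, starting from the indicator function of a general set. The upper-level sets of the solution are shown to stay within distance $O(\sqrt t)$ of the set obtained by moving the initial support with normal velocity equal to the speed of pulsating fronts. No geometric condition on this speed is needed. Under the supporting hyperplane condition of Guo, Hamel and Rossi, this reduces the error in their Huygens principle from $o(t)$ to $O(\sqrt t)$. The exponent $1/2$ is optimal in every dimension $N\ge2$, even under that condition and for bounded initial supports.
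\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about the position at large time of the level sets of the solution to
\be\label{main}
\partial_tu=Lu+f(x,u),\qquad Lu:=\dv(A(x)\nabla u)+q(x)\cdot\nabla u,\qquad t>0,\ x\in\R^N,
\ee
with $u(0,\cdot)=\1_U$, where $U$ is a Borel set, bounded or not. Our standing assumptions are those of Guo, Hamel and Rossi \cite{GHR}. The coefficients are $\Z^N$-periodic in $x$. The matrix field $A\in C^{1,\alpha}$ is symmetric and positive definite, and $q\in C^1$ has zero divergence and zero average. Both $f$ and $\partial_uf$ belong to $C^{0,\alpha}(\R^N\times[0,1])$, and $f(\cdot,0)=f(\cdot,1)=0$. We extend $f$ by zero for $u\notin[0,1]$ and call $b$ its Lipschitz constant in $u$. The sets to be located are
$$E_\lambda(t):=\{x\in\R^N:u(t,x)>\lambda\},\qquad 0<\lambda<1.$$

\subsection{Main hypotheses}

A pulsating front with direction $e\in\Sph$ and speed $c$ is an entire solution $U_e(x,x\cdot e-ct)$ with values in $(0,1)$, such that $U_e$ is periodic in its first variable, $U_e(\cdot,-\infty)=1$ and $U_e(\cdot,+\infty)=0$ uniformly. We consider the same three classes of reactions as \cite{GHR}.

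\begin{hypothesis}[Fisher-KPP]\label{kpp}
$0<f(x,u)\le\partial_uf(x,0)\,u$ in $\R^N\times(0,1)$.
\end{hypothesis}

\begin{hypothesis}[Ignition]\label{ign}
For some $0<\sigma_0<\sigma_1<1$, the function $f$ is nonnegative, vanishes for $u\le\sigma_0$, and is positive and nonincreasing in $u$ for $\sigma_1<u<1$. Also, $\max f(\cdot,u)>0$ for $\sigma_0<u<1$.
\end{hypothesis}

\begin{hypothesis}[Bistable]\label{bis}
For some $\sigma_0\in(0,1/2)$, $f$ is nonincreasing in $u$ on $[0,\sigma_0]$ and on $[1-\sigma_0,1]$, and $\min f(\cdot,u)<0$ for $0<u\le\sigma_0$. Every direction carries a pulsating front with positive speed.
\end{hypothesis}

In each case, fronts exist in every direction \cite{BH,W}. Their speed $c^*(e)$, which is the minimal one in the KPP case, is positive and continuous in $e$. Under Hypothesis \ref{ign} or \ref{bis}, the speed is unique, the profile is unique up to shifts, and its derivative in the second variable is negative \cite[Proposition 2.2]{GHR1}. We set
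$$c_-:=\min c^*,\qquad c_+:=\max c^*,\qquad H(p):=|p|\,c^*(p/|p|),\qquad H(0):=0.$$

Large balls trigger invasion. Precisely, let $U_\rho:=\{x\in U:d(x,\partial U)\ge\rho\}$. By \cite[Proposition 1.7 and the proof of Lemma 3.1]{GHR}, we can fix $\rho>0$ such that, for every $r>0$,
\be\label{inv}
\inf_{B_r(x_0)}u(t,\cdot)\to1\quad\text{as }t\to+\infty,\quad\text{uniformly in $U$ and in }x_0\in\overline{U_\rho}.
\ee
Invading solutions with bounded initial support spread like $t\W_0$ \cite{FG,W,R}, where
$$\W_0:=\{x\in\R^N:x\cdot e<c^*(e)\text{ for all }e\in\Sph\}.$$

\subsection{Main results}

Guo, Hamel and Rossi extended the homogeneous theory of \cite{HR} under the condition
\be\label{supt}
\max_{x\in\overline{\W_0}}x\cdot e=c^*(e)\quad\text{for all }e\in\Sph,
\ee
which is equivalent to the convexity of $H$. Their main result \cite[Theorem 1.9]{GHR} is a Huygens principle: if \eqref{supt} holds, $U_\rho\ne\emptyset$ and the Hausdorff distance $d_H(U,U_\rho)$ is finite, then $d_H(E_\lambda(t),U+t\W_0)=o(t)$. Condition \eqref{supt} can fail, both for bistable reactions \cite{DG,GR} and for ignition ones (see \cite{CLM} and its discussion in \cite{LZ}). The conclusion is then false for some half-space $U$ \cite[Remark 1.11]{GHR}.

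The natural substitute for $U+t\W_0$ is the motion with normal velocity $c^*$. For a nonempty set $F$, its {\em arrival time} $\tau_F$ is the unique continuous nonnegative viscosity solution of
\be\label{HJ}
H(\nabla\tau_F)=1\ \text{ in }\R^N\setminus\overline F,\qquad\tau_F=0\ \text{ on }\overline F.
\ee
This motion is known to be the large-scale limit of \eqref{main} in several cases. Barles and Souganidis \cite{BS} treated $x$-independent bistable reactions, under assumptions on the fronts. Alfaro and Giletti \cite{AG} treated monostable reactions and convex sets. Lin and Zlato\v s \cite{LZ} treated ignition reactions with $L=\Delta$ and general sets. These results give no rate. Zhang and Zlato\v s \cite{ZZ} obtained algebraic rates for convex sets in random ignition media with $N\le3$.

Our first result covers all three classes and general supports, with a rate.

\begin{theorem}\label{th1}
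Assume one of Hypotheses \ref{kpp}--\ref{bis} and let $\lambda\in(0,1)$. There is $C>0$, independent of $U$, such that, if $U_\rho\neq\emptyset$, then
$$\{\tau_{U_\rho}\le t-C\sqrt t\}\ \subset\ E_\lambda(t)\ \subset\ \{\tau_U\le t+C\sqrt t\}\qquad\text{for all }t\ge2.$$
If moreover $d_H(U,U_\rho)<+\infty$, then $d_H\big(E_\lambda(t),\{\tau_U\le t\}\big)=O(\sqrt t)$ as $t\to+\infty$.
\end{theorem}

When $H$ is convex, the Huygens principle becomes quantitative.

\begin{theorem}\label{th2}
Assume one of Hypotheses \ref{kpp}--\ref{bis}, $U_\rho\ne\emptyset$ and $d_H(U,U_\rho)<+\infty$. Let $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] If \eqref{supt} holds, then $d_H(E_\lambda(t),U+t\W_0)=O(\sqrt t)$.
\item[(ii)] If Hypothesis \ref{ign} or \ref{bis} holds and $H(p)-\e|p|$ is convex for some $\e>0$, then $d_H(E_\lambda(t),U+t\W_0)=O(\log t)$.
\end{itemize}
\end{theorem}

The order $\log t$ in (ii) is attained by radial solutions of the homogeneous bistable equation when $N\ge2$ \cite{U}. One might expect a logarithmic error in general. This is not so: the exponent $1/2$ cannot be lowered in Theorem \ref{th1} or in Theorem \ref{th2}(i).

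\begin{theorem}\label{th3}
Let $N\ge2$ and $\gamma<1/2$. There is an equation \eqref{main}, with $A$ smooth, $q=0$ and $f=f(u)$ cubic, which satisfies Hypothesis \ref{bis} and \eqref{supt}, and has the following property. For every bounded $U$ with $U_\rho\ne\emptyset$ and every $\lambda\in(0,1)$,
$$d_H(E_\lambda(t),U+t\W_0)\ge t^\gamma\qquad\text{for all large }t.$$
\end{theorem}

The equation depends on $\gamma$. We do not know whether a single equation can have an error of order exactly $\sqrt t$, and we make no optimality claim within the ignition or KPP classes.

Lastly, \eqref{supt} can be removed from the existence of spreading sets in \cite[Theorem 1.10]{GHR}. As in that paper, let $\mathcal U(U)$ be the set of $\xi\in\Sph$ with $d(r\xi,U)/r\to0$ as $r\to+\infty$, and let $\mathcal B(U)$ be the set of those with $\liminf d(r\xi,U)/r>0$.

\begin{corollary}\label{cor}
Assume one of Hypotheses \ref{kpp}--\ref{bis}, $U_\rho\ne\emptyset$ and $\mathcal B(U)\cup\mathcal U(U_\rho)=\Sph$. Let $\mathcal C:=\{0\}\cup\{r\xi:r>0,\ \xi\in\mathcal U(U)\}$. As $t\to+\infty$, $u(t,tx)$ tends to $1$ locally uniformly in $\{\tau_{\mathcal C}<1\}$, and to $0$ locally uniformly in $\{\tau_{\mathcal C}>1\}$. Thus the spreading set is $\{\tau_{\mathcal C}<1\}$, and the spreading speed in the direction $\xi$ is $1/\tau_{\mathcal C}(\xi)\in(0,+\infty]$.
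\end{corollary}

\subsubsection*{Strategy of the proofs and outline of the paper}

We bend pulsating fronts along spheres of radius $R$, at a cost $O(1/R)$ in speed. The center of the sphere is an extra variable, tied to $\tau_F$ by a penalization. The total error is of order $R+t/R$, and $R=\sqrt t$ gives Theorem \ref{th1}.

Several ideas are borrowed. The doubling of variables comes from Crandall and Lions \cite{CL}. Qian, Sprekeler, Tran and Yu \cite{QSTY} used Lipschitz dependence of correctors and a third variable to obtain a square-root rate for viscous Hamilton-Jacobi equations, and we adapt this device to fronts. The correction of the tails goes back to Fife and McLeod \cite{FM}, and retracting solutions are used in \cite{GHR}. Differentiability of fronts with respect to the direction is known under stronger assumptions \cite{G,SZ}; we prove a Lipschitz bound that requires no nondegeneracy of the states $0$ and $1$.

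Section \ref{s2} contains the preliminaries. Sections \ref{s3} and \ref{s4} give the lower and upper estimates. In Section \ref{s5} we construct media for which $H$ is convex and flat to high order in one direction. The main results are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Arrival times and harmonic coordinates}

For $0\le\e\le c_-/2$, let $H_\e(p):=H(p)-\e|p|$, and define $\tau^\e_F$ by \eqref{HJ} with $H_\e$ in place of $H$. The comparison principle for $H_\e(\nabla\tau)=1$ holds in any open set, for continuous sub- and supersolutions bounded from below. Indeed, $v=1-e^{-\tau}$ is bounded and satisfies $v+H_\e(\nabla v)=1$; see \cite[Chapters II and IV]{BCD}. With Perron's method, this gives existence and uniqueness of $\tau_F^\e$. It also shows that $\tau_F^\e$ is $(2/c_-)$-Lipschitz and that
\be\label{tau}
d(x,\{\tau_F^\e\le t\})\le c_+(\tau^\e_F(x)-t)_+\quad(t\ge0),\qquad \tau^\e_F\le\tau^\e_{F'}+\frac2{c_-}\sup_{F'}d(\cdot,F).
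\ee
By uniqueness and stability, $\tau^\e_{rF}(rx)=r\tau^\e_F(x)$ for $r>0$, and $\tau^\e_{F_j}\to\tau_F^\e$ locally uniformly whenever $d(\cdot,F_j)\to d(\cdot,F)$ locally uniformly. If $H_\e$ is convex, it is the support function of a convex body $\mathcal K_\e$ with $\mathcal K_\e+\overline{B_\e}=\overline{\W_0}$, and the Hopf-Lax formula gives
\be\label{HL}
\{\tau_F^\e\le t\}=\overline F+t\,\mathcal K_\e\qquad(t\ge0).
\ee

The assumptions on $q$ and the Fredholm alternative provide a map $X(x)=x+\chi(x)$, with $\chi\in C^2$ periodic, such that $LX=0$. Put $\mathsf a:=DX\,A\,DX^T$ and fix $\Lambda>0$ with $0\le\mathsf a\le\Lambda I$. Then
\be\label{harm}
L(g\circ X)=\mathrm{tr}\big(\mathsf a\,(D^2g)\circ X\big)\qquad\text{for }g\in C^2.
\ee

\subsection{Dependence of the fronts on the direction}

In this subsection and the next, Hypothesis \ref{ign} or \ref{bis} is assumed. Given $\lambda$, fix $0<\sigma<\min(1/4,1-\lambda)$ such that $f(x,\cdot)$ is nonincreasing on $(-\infty,\sigma]$ and on $[1-\sigma,+\infty)$. We write the fronts as
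$$\phi_e(t,x)=V_e\big(x,X(x)\cdot e-c^*(e)t\big),\qquad V_e(0,0)=1/2.$$
By Schauder estimates, $\phi_e$ and $\partial_t\phi_e$ are classical solutions of linear equations with H\"older coefficients. Hence $V_e\in C^2$.

On functions $Z(x,s)$ periodic in $x$, evaluated at $s=X(x)\cdot e-c^*(e)t$, the operator $\partial_t-L$ acts as
$$\mathcal L_eZ:=-c^*(e)Z_s-LZ-2(A\,DX^Te)\cdot\nabla Z_s-(\mathsf ae\cdot e)Z_{ss}.$$
Thus $\mathcal L_eV_e=f(x,V_e)$. Also $\mathcal L_eZ\ge0$ at any interior maximum of $Z$. With
$$\mu:=\frac{c_-}{4\Lambda},\qquad\gamma_0:=\Lambda\mu^2=\frac{c_-\mu}4,\qquad w(s):=e^{-\mu s},$$
we have $\mathcal L_ew\ge\gamma_0w$ and $\mathcal L_e(w^2)\ge\gamma_0w^2$. We shall use Harnack's inequality in the form
\be\label{harnack}
Z\ge0\ \text{ and }\ |\mathcal L_eZ|\le BZ\ \text{ everywhere}\quad\Longrightarrow\quad\max_{|s|\le M}Z\le C(B,M)\min_{|s|\le M}Z.
\ee
Indeed, since $c_-\le c^*(e)\le c_+$, integer translations allow us to represent any two points of the strip $|s|\le M$ by $(t_1,x_1)$ and $(t_2,x_2)$ with $1\le t_2-t_1\le C$ and $|x_1-x_2|\le C$. The parabolic Harnack inequality then applies.

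\begin{lemma}\label{fronts}
There are $M,C_0,\nu_0>0$ such that, for all $e,e'\in\Sph$:
\begin{itemize}
\item[(i)] $V_e\le\sigma/2$ for $s\ge M$, and $V_e\ge1-\sigma/2$ for $s\le-M$;
\item[(ii)] $V_e+|\partial_sV_e|+|\partial_s^2V_e|+|\nabla\partial_sV_e|\le C_0\min(1,w^2)$, and $\partial_sV_e\le-\nu_0$ for $|s|\le M$;
\item[(iii)] $|c^*(e)-c^*(e')|\le C_0|e-e'|$ and $|V_e-V_{e'}|\le C_0|e-e'|\,w$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $e$, and take $M\ge1$ such that (i) holds for this $e$ with strict inequalities. In Steps 1 and 2, the constants depend on $e$ only through $M$.

{\em Step 1: proof of {\rm(ii)}.} For $s\ge M$ we have $\mathcal L_e(V_e-e^{2\mu M}w^2)<0$, so $V_e-e^{2\mu M}w^2$ has no positive maximum there. Hence $V_e\le e^{2\mu M}w^2$ everywhere. Interior Schauder estimates for $\phi_e$ and then for $\partial_t\phi_e$ give the bounds on the derivatives. Finally, $\max_{|s|\le M}(-\partial_sV_e)\ge(1-\sigma)/(2M)$, and \eqref{harnack} applies to $-\partial_sV_e$.

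{\em Step 2: comparison of two directions.} Let $e'\ne e$, $c=c^*(e)$, $c'=c^*(e')$, and suppose that $\delta:=|e-e'|+(c-c')_+$ is small. By Step 1,
\be\label{dir}
\mathcal L_{e'}V_e-f(x,V_e)=(c'-c)_+|\partial_sV_e|+O(\delta w).
\ee
Fix $K$ so large that $\overline V:=V_e+K\delta w$ satisfies
\be\label{sup}
\mathcal L_{e'}\overline V-f(x,\overline V)>(c'-c)_+|\partial_sV_e|+f(x,V_e)-f(x,\overline V).
\ee
If $K\delta\le\sigma/2$, the right-hand side is nonnegative for $|s|\ge M$, by the monotonicity of $f$.

Let $V^h:=V_{e'}(\cdot,\cdot+h)$. Step 1 for $e'$ gives $V_{e'}\le C_{e'}\min(1,w^2)$. So $V^h<\overline V$ for large $h$, and $V^h/\overline V\to0$ as $|s|\to\infty$, locally uniformly in $h$. Since $\overline V(0,0)<1$, there is a smallest $h$ such that $Z:=\overline V-V^h\ge0$, and $Z$ vanishes somewhere. At such a point the left-hand side of \eqref{sup} equals $\mathcal L_{e'}Z\le0$. Hence $|s|<M$ there, and $(c'-c)_+\nu_0\le C\delta$. This proves $|c-c'|\le C\delta$.

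Now \eqref{dir} gives $|\mathcal L_{e'}(Z+\delta w)|\le C(Z+\delta w)$. By \eqref{harnack}, $Z\le C\delta$ for $|s|\le M$. In particular $V^h\ge1-\sigma$ at $s=-M$, and so for all $s\le-M$. For large $K_1$, the function $Z_1:=V_e-V^h-K_1\delta w$ is negative for $|s|\le M$, and its upper limits as $s\to\pm\infty$ are nonpositive. Wherever $Z_1>0$ we have $f(x,V_e)\le f(x,V^h)$, whence $\mathcal L_{e'}Z_1\le(C-\gamma_0K_1)\delta w<0$. Therefore $Z_1\le0$, and $|V_e-V^h|\le C\delta w$ everywhere.

The normalization at $(0,0)$ and the bound $\partial_sV_e\le-\nu_0$ near $s=0$ force $|h|\le C\delta$. Using Step 1 again, we get $|V_e-V_{e'}|\le C\delta w$.

{\em Step 3: uniformity.} As $c^*$ is continuous, $\delta\to0$ when $e'\to e$. By Step 2 and monotonicity in $s$, (i) holds with the same $M$ for all $e'$ near $e$. By compactness, one $M$ works for all directions, and all the constants above are uniform. In (iii) we may assume $c'\ge c$, so that $\delta=|e-e'|$. Step 2 then gives (iii) when $|e-e'|$ is small, and (ii) gives it otherwise.
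\end{proof}

\subsection{Bent fronts}

Let $R,r>0$ and $K\ge1$. For $x,y\in\R^N$, put $\ell:=|X(x)-y|$. We use two geometries:
$$\text{expanding: }\ s=\ell-r,\quad n=\frac{X(x)-y}\ell;\qquad\text{retracting: }\ s=r-\ell,\quad n=\frac{y-X(x)}\ell.$$
In both, $\nabla_xs=DX^Tn$ and $\nabla_ys=-n$. For $e\in\Sph$, define
$$m:=\frac KR+R|e-n|^2,\qquad\Psi^\pm:=V_e(x,s)\pm m\,w(s),\qquad\Psi^\pm_s:=\partial_sV_e(x,s)\mp\mu\,m\,w(s).$$
The direction $e$ is held fixed in all differentiations.

\begin{lemma}\label{bent}
Let $R\ge K+C_0^2$. Consider a point where $\ell\ge R/4$ and $\pm\Psi^\pm\le\pm\Psi^\pm|_{e=n}$. At this point $|e-n|\le C_0/R$ and $m\le(K+C_0^2)/R$. Moreover, with $C$ independent of $K,R,r$,
$$|\Psi_s^\pm|\le Cw,\qquad|\partial_Rm|\le\frac1R,\qquad|\nabla_y\Psi^\pm+\Psi_s^\pm n|\le\frac{Cw}R,$$
$$\pm\big(L\Psi^\pm+c^*(e)\partial_sV_e+f(x,V_e)\big)\le\gamma_0mw+\frac{Cw}R.$$
\end{lemma}

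\begin{proof}
By assumption and Lemma \ref{fronts}(iii), $R|e-n|^2w\le|V_e-V_n|\le C_0|e-n|w$. This gives the bounds on $|e-n|$, $m$, $\Psi^\pm_s$ and $\partial_Rm$. The first and second derivatives of $n$ are $O(1/R)$, and $Ls=O(1/R)$ by \eqref{harm}. Hence $\nabla_xm$, $\nabla_ym$ and $Lm$ are $O(1/R)$. This gives the bound on $\nabla_y\Psi^\pm$, as well as $L(mw)\le\Lambda\mu^2mw+Cw/R$. Finally,
$$L[V_e(x,s)]=LV_e+2(A\,DX^Tn)\cdot\nabla\partial_sV_e+(\mathsf an\cdot n)\,\partial_s^2V_e+\partial_sV_e\,Ls.$$
By Lemma \ref{fronts}(ii), replacing $n$ by $e$ and dropping the last term costs $O(w/R)$. What remains is $-c^*(e)\partial_sV_e-f(x,V_e)$.
\end{proof}

The next two sections produce a constant $C_1$ that depends only on the bounds in Lemmata \ref{fronts} and \ref{bent}. We fix $K\ge1$ with $\gamma_0K>C_1$. Then, using $\nu_0$, we fix $K'>b$ so large that, at any point as in Lemma \ref{bent},
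\be\label{key}
\frac{(K'-b)c_-}{2R}|\partial_sV_e|+\gamma_0mw>\frac{C_1w}R+b\,(mw+R^{-2})\1_{\{|s|<M\}}.
\ee
Last, we take $R_0$ large, depending on all the previous constants and on $\lambda$. For $0\le\e\le c_-/2$, define $\mathsf R$ and $J$ by
$$\mathsf R'=\e+1/\mathsf R,\qquad\mathsf R(0)=R_0,\qquad J(t):=\int_0^t\frac{dt'}{\mathsf R(t')}.$$
Put $j_0(t):=\sqrt t$, and $j_\e(t):=\log t$ if $\e>0$. Since $\mathsf R(t)\ge\max(\sqrt{2t},R_0+\e t)$,
\be\label{RJ}
\mathsf R(t)=R_0+\e t+J(t),\qquad J(t)+\log\mathsf R(t)\le C_\e\,j_\e(t)\quad\text{for }t\ge2.
\ee

\section{Lower estimates of the level sets}\label{s3}

\subsection{Expanding barriers}

\begin{proposition}\label{low}
Assume Hypothesis \ref{ign} or \ref{bis}, and let $0\le\e\le c_-/2$. There is $C$, independent of $U$, such that $\{\tau^\e_{U_\rho}\le t-Cj_\e(t)\}+\overline{B_{\e t}}\subset E_\lambda(t)$ for $t\ge2$.
\end{proposition}

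\begin{proof}
{\em Step 1: the barriers.} Let $F\subset\overline{U_\rho}$ be compact and nonempty, $\tau:=\tau_F^\e$ and $T\ge2$. For $t\in[0,T]$, put $R:=\mathsf R(t)$, $\vartheta:=t-K'J(t)\ge0$, $Q:=\mathsf R(T)^2$ and
$$P:=Q(\tau(y)-\vartheta)_+^2,\qquad P':=2Q(\tau(y)-\vartheta)_+.$$
We use the expanding geometry with $r=\kappa R$, where $\kappa\in[1/2,1]$ is a further variable. Define
$$\B_1:=\Psi^--16(3/4-\kappa)_+^2\quad\text{for }\ell\ge R/4,\qquad\B_2:=1-\sigma+1/R\quad\text{for }\ell\le R-M.$$
By Lemma \ref{fronts}(ii) and $m\ge1/R$, the inequality $\B_1\ge0$ implies $|s|\le R/8$ and $\kappa>1/2$, and hence $\ell\ge3R/8$.

At $t=0$, the functions $\B_i-P$ are bounded above by a constant less than $1$, and they are negative unless $x$ lies within a fixed distance of $F$. These bounds do not depend on $F$ or $T$. By \eqref{inv}, there is $t_1$, independent of $U,F,T$, such that $v:=u(\cdot+t_1,\cdot)$ satisfies
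\be\label{claimlow}
v(t,x)>\B_i-P\qquad\text{for $i=1,2$ and all admissible }x,y,e,\kappa
\ee
at $t=0$. We claim that \eqref{claimlow} holds on $[0,T]$.

{\em Step 2: a first contact.} Suppose not. The sets where $\B_i-P\ge0$ are compact, so there is a first time $t>0$ at which $v=\B-P$ at some point, with $\B=\B_1$ or $\B_2$. If $\ell=R-M$, the choice $\kappa=1$, $e=n$ gives $\B_1>\B_2$, by Lemma \ref{fronts}(i). So the contact is interior with respect to $(x,y)$.

We have $P'\le H_\e(\nabla_y\B)$. This is clear if $P'=0$. Otherwise $y\notin F$, and the function $\vartheta+\sqrt{(\B-v)/Q}$ of $y$ touches $\tau$ from below, with gradient $\nabla_y\B/P'$. The supersolution property of $\tau$ gives the inequality.

Since $P\le1$, we have $P\le P'/R$, and so $f(x,v)\ge f(x,\B)-bP'/R$. Also $\partial_tv\le\partial_t\B+(1-K'/R)P'$ and $Lv\ge L\B$. Equation \eqref{main} therefore yields
\be\label{ineqlow}
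0\le\partial_t\B+\Big(1-\frac{K'-b}R\Big)H_\e(\nabla_y\B)-L\B-f(x,\B).
\ee
For $\B=\B_2$ this is impossible, as $\partial_t\B_2<0$, $f(x,\B_2)\ge0$, and the other terms vanish.

{\em Step 3: contact with $\B_1$.} Lemma \ref{bent} applies, because $e$ maximizes $\B_1$. As $\kappa>1/2$, we have $\partial_\kappa\B_1\ge0$, that is, $\Psi^-_s\le32(3/4-\kappa)_+/R$. There are two cases.
\begin{itemize}
\item If $\ell\le R-M$, then $v\ge\B_2-P$, so $V_e>\B_1>1-\sigma$. Hence $s<M$, $\Psi_s^-\le Cw/R$, and $f(x,V_e)\le f(x,\B_1)$.
\item If $\ell>R-M$, then $s>-M$ and $\kappa R=\ell-s>3R/4$. Hence $\Psi^-_s\le0$ and $\B_1=V_e-mw$. Moreover $f(x,V_e)\le f(x,\B_1)$ if $s\ge M$.
\end{itemize}
In both cases $\Psi^-_s\le Cw/R$ and $f(x,V_e)-f(x,\B_1)\le b\,mw\1_{\{|s|<M\}}$. Since $H$ is Lipschitz by Lemma \ref{fronts}(iii), Lemma \ref{bent} gives
$$\partial_t\B_1\le-\e\Psi_s^-+\frac{Cw}R,\qquad H_\e(\nabla_y\B_1)\le-(c^*(e)-\e)\Psi^-_s+\frac{Cw}R.$$
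Put $\tilde c:=c^*(e)-(K'-b)(c^*(e)-\e)/R$, so that $\tilde c\ge c_-/2$. Using the last estimate of Lemma \ref{bent} and $-\Psi_s^-=|\partial_sV_e|-\mu mw$, we obtain from \eqref{ineqlow}
$$(c^*(e)-\tilde c)|\partial_sV_e|+(\tilde c\mu-\gamma_0)mw\le\frac{C_1w}R+b\,mw\1_{\{|s|<M\}}.$$
This contradicts \eqref{key}, and \eqref{claimlow} is proved.

{\em Step 4: conclusion.} Take $i=2$ and $t=T$ in \eqref{claimlow}. Since $\mathsf R(T)-M\ge\e T+\|\chi\|_\infty$, we get $u(T+t_1,\cdot)>1-\sigma>\lambda$ on $\{\tau\le T-K'J(T)\}+\overline{B_{\e T}}$. Let $F$ increase to $\overline{U_\rho}$. The result follows from \eqref{RJ} and the Lipschitz bound on arrival times. Bounded times are covered by taking $C$ so large that the set in the statement is empty.
\end{proof}

\subsection{The Fisher-KPP case}

Assume Hypothesis \ref{kpp}. We recall some facts from \cite{BH,BHN,W}. For $\zeta\in\R^N$, the linearized equation $\partial_tv=Lv+\partial_uf(x,0)v$ has a solution $e^{k(\zeta)t-\zeta\cdot x}\varphi_\zeta(x)$, with $\varphi_\zeta$ positive and periodic. Both $k$ and the normalized function $\varphi_\zeta$ are smooth in $\zeta$. The function $k$ is positive, convex and superlinear, and $c^*(e)=\min_{r>0}k(re)/r$. In particular $H(p)=\inf_{r>0}r\,k(p/r)$ is convex.

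\begin{proposition}\label{lowkpp}
Under Hypothesis \ref{kpp}, there is $C$, independent of $U$, such that $\overline{U_\rho}+(t-C\sqrt t)\overline{\W_0}\subset E_\lambda(t)$ for $t\ge C^2$.
\end{proposition}

\begin{proof}
Let $T$ be large, $x_0\in\overline{U_\rho}$ and $\xi\in(1-T^{-1/2})\overline{\W_0}$. Let $\zeta$ minimize $k(\zeta)-\zeta\cdot\xi$, and call $\kappa$ the minimum. Then $\zeta$ stays bounded and $\nabla k(\zeta)=\xi$. Also $\kappa\ge T^{-1/2}\min k$, because $\zeta\cdot x\le k(\zeta)$ for $x\in\overline{\W_0}$. Put
$$Y:=x-x_0-t\xi-\nabla_\zeta\varphi_\zeta/\varphi_\zeta.$$
By differentiation in $\zeta$, the components of $e^{k(\zeta)t-\zeta\cdot x}\varphi_\zeta Y$ solve the linearized equation. Choose $C_2\ge2\sum_jA\nabla Y_j\cdot\nabla Y_j+2\,\mathrm{tr}\,\mathsf a$ and $R:=\sqrt{2C_2T}$. Where it is positive, the function
$$\underline u:=e^{-C_3R}\,e^{-\zeta\cdot(x-x_0-t\xi)}\varphi_\zeta(x)\Big(1-\frac{|Y|^2+C_2t}{R^2}\Big)_+$$
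satisfies $\partial_t\underline u-L\underline u\le(\partial_uf(x,0)-\kappa)\underline u$. For large $C_3$ we have $\underline u\le e^{-R}$. As $f(x,u)\ge\partial_uf(x,0)u-Cu^{1+\alpha}$, the function $\underline u$ is then a subsolution of \eqref{main}.

Iterating Harnack's inequality gives $u(t+R,x')\ge e^{-CR}u(t,x)$ for $t\ge1$ and $|x-x'|\le2R$. Also $u(1,x_0)$ is bounded below. So $\underline u(0,\cdot)\le u(1+R,\cdot)$ if $C_3$ is large. Comparison up to time $T$ and another use of Harnack's inequality give
$$u(1+2R+T,\cdot)\ge e^{-C_4R}\quad\text{in }B_{2R}(x_1),\qquad x_1:=x_0+T\xi.$$
Fix $\lambda'\in(\lambda,1)$, and $c>0$ with $f(x,u)\ge cu$ on $[0,\lambda']$. Let $t_2:=C_4R/c$. By \eqref{harm},
$$\lambda'e^{c(t-t_2)}\Big(1-\frac{|X(x)-X(x_1)|^2+C_2t}{R^2}\Big)_+$$
is a subsolution for $0\le t\le t_2$. Hence $u(1+2R+T+t_2,x_1)>\lambda$ when $T$ is large. Since $R+t_2=O(\sqrt T)$, the result follows.
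\end{proof}

\section{Upper estimates of the level sets}\label{s4}

\subsection{Retracting barriers}

\begin{proposition}\label{up}
Assume Hypothesis \ref{ign} or \ref{bis}, and let $0\le\e\le c_-/2$. There is $C$, independent of $U$, such that $E_\lambda(T)\subset\{\tau^\e_{U+\overline{B_{\e T}}}\le T+Cj_\e(T)\}$ for $T\ge2$.
\end{proposition}

\begin{proof}
By comparison, we may replace the initial datum by $(1-d(x,U))_+$. Let
$$r_1:=\mathsf R(T)+\mu^{-1}\log\mathsf R(T)+\|\chi\|_\infty+1.$$
Take a closed set $F\supset U+B_{r_1}$ with bounded complement, and put $\tau:=\tau_F^\e$. For $t\in[0,T]$, set
$$R:=\mathsf R(T-t),\qquad\vartheta:=2+\int_0^t\Big(1+\frac{K'}R\Big),\qquad P:=Q(\vartheta-\tau(y))_+^2,\qquad P':=2Q(\vartheta-\tau(y))_+,$$
where $Q:=\mathsf R(T)^2$. We use the retracting geometry with $r=R$. Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,+\infty)$. Define
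$$\B:=\psi(s/R)\,\Psi^++R^{-2}.$$
We claim that $u(t,x)<\B+P$ for all $t\in[0,T]$ and all $x,y,e$.

If $\B+P\le1$, then $\tau(y)\ge1$ and $s\ge-\mu^{-1}\log R$. So $(x,y)$ lies in a compact set, $y\notin F$, and $d(x,U)\ge1$. Thus the claim holds at $t=0$. If it fails later, there is a first contact, at some time $t>0$.

At the contact point, $H_\e(\nabla_y\B)\le P'$. Indeed, if $P'>0$, the function $\vartheta-\sqrt{(u-\B)/Q}$ of $y$ touches $\tau$ from above, with gradient $\nabla_y\B/P'$. If $P'=0$, then $P$ vanishes to second order at $y$, because $\tau$ is Lipschitz, and so $\nabla_y\B=0$. Moreover $P\le P'/R$, $\partial_tu\ge\partial_t\B+(1+K'/R)P'$ and $Lu\le L\B$. Therefore
\be\label{inequp}
0\ge\partial_t\B+\Big(1+\frac{K'-b}R\Big)H_\e(\nabla_y\B)-L\B-f(x,\B).
\ee

Suppose that $s\ge R/4$. Then $\psi\Psi^+$, $\partial_t(\psi\Psi^+)$ and $L(\psi\Psi^+)$ are $O(Re^{-\mu R/4})$. On the other hand $\partial_t(R^{-2})\ge2R^{-4}$ and $f(x,\B)\le0$. This contradicts \eqref{inequp}, as $R\ge R_0$ is large.

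Suppose that $s<R/4$. Then Lemma \ref{bent} applies, because $e$ minimizes $\B$. Since $\Psi^+_s<0$,
$$\partial_t\B\ge\e|\Psi^+_s|-\frac{Cw}R,\qquad H_\e(\nabla_y\B)\ge(c^*(e)-\e)|\Psi_s^+|-\frac{Cw}R.$$
For $|s|\ge M$ we have $f(x,\B)\le f(x,V_e)$; note that $\B\le\sigma$ if $s\ge M$. Using the last estimate of Lemma \ref{bent} and $|\Psi_s^+|=|\partial_sV_e|+\mu mw$, we obtain from \eqref{inequp}
$$\frac{(K'-b)c_-}{2R}|\partial_sV_e|+(c_-\mu-\gamma_0)mw\le\frac{C_1w}R+b\,(mw+R^{-2})\1_{\{|s|<M\}}.$$
This contradicts \eqref{key}, and the claim is proved.

Take $t=T$ and $y=X(x)$. We get $u(T,x)<R_0^{-2}<\lambda$ whenever $\tau(X(x))\ge2+T+K'J(T)$. Let $F$ decrease to $\overline{U+B_{r_1}}$. Since $r_1\le\e T+Cj_\e(T)$ by \eqref{RJ}, the result follows from \eqref{tau} and the Lipschitz bound on $\tau$.
\end{proof}

\subsection{The Fisher-KPP case}

\begin{proposition}\label{upkpp}
Under Hypothesis \ref{kpp}, there is $C$, independent of $U$, such that $E_\lambda(t)\subset U+(t+C\log t)\overline{\W_0}$ for $t\ge2$.
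\end{proposition}

\begin{proof}
Choose $r_e$ with $k(r_ee)=r_ec^*(e)$. These numbers stay in a compact subset of $(0,+\infty)$. Let $l$ be large and $x_0\notin U+(t+l)\overline{\W_0}$. Take a $(t+l)^{-1}$-net $S$ of $\Sph$ with $O((t+l)^{N-1})$ points.

Since $H$ is convex, $c^*$ is Lipschitz. So each $z\in\partial((t+l)\W_0)$ satisfies $z\cdot e\ge(t+l)c^*(e)-C\ge0$ for some $e\in S$. By dilation, the same is true of $z=x_0-x$ for each $x\in U$. Hence
$$\1_U(x)\le C\sum_{e\in S}e^{r_e((x_0-x)\cdot e-(t+l)c^*(e))}\varphi_{r_ee}(x).$$
Comparison with the linearized equation gives $u(t,x_0)\le C(t+l)^{N-1}e^{-cl}$ for some $c>0$. Take for $l$ a large multiple of $\log t$.
\end{proof}

\section{Laminar media with a flat direction}\label{s5}

The notation of this section is independent of that of Sections \ref{s2}--\ref{s4}. Write $x=(x',z)\in\R^{N-1}\times\R$ and $v=2u-1$. For small $\eta>0$, consider
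\be\label{lam}
\partial_tv=(1+\beta(z))\Delta_{x'}v+\eta^{-1}\big(v_{zz}+g(v)\big),\qquad g(v):=2(1-v^2)(v+\eta),
\ee
where $\beta$ is a small $1$-periodic trigonometric polynomial with zero average. We look for fronts $v=W(z,\omega t-ax_1)$, where $W(z+1,y+1)=W(z,y)$ and $W\to\pm1$ as $z-y\to\mp\infty$. They solve
\be\label{prof}
W_{zz}+g(W)+\eta a^2(1+\beta(z))W_{yy}-\eta\omega W_y=0,
\ee
and then $\omega=H(a,0,\dots,0,1)$. Put
$$Y:=-\tanh,\qquad\tilde\beta(y):=\frac34\int_\R\beta(y+\xi)Y'(\xi)^2d\xi,\qquad\Gamma(a):=\frac{a^4}{1+a^4}.$$
The Fourier transform of $(Y')^2$ is positive, so $\tilde\beta$ can be prescribed.

\subsection{Expansion of the speed}

\begin{lemma}\label{exp}
Fix $k\ge4$ and finitely many distinct positive integers $n_j$. Let $\theta=(\theta_j)$, with $\theta_j\ge0$, range in a bounded set. Define $\beta$ and $\Sigma$ by
$$\tilde\beta(y)=2\sqrt\eta\sum_j\sqrt{\theta_j}\cos(2\pi n_jy),\qquad\Sigma(a)=\sum_j\theta_j\Gamma(a/r_j),\qquad r_j:=(\pi n_j)^{-1/2}.$$
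There are $\kappa_0\in(0,1)$ and $C$ such that, for small $\eta$ and $\eta(1+a^2)\le\kappa_0$, equation \eqref{prof} has a front with $|W|<1$, $\omega>0$ and
$$\omega(a)=2\sqrt{1+\eta a^2}-\eta\Sigma_\eta(a),\qquad|\Sigma''_\eta(a)|\le\frac C{1+a^2}.$$
Here $\Sigma_\eta$ is even and depends continuously on $\theta$ in $C^k$. As $\eta\to0$, uniformly in $\theta$:
\begin{itemize}
\item[(i)] $\Sigma_\eta\to\Sigma$ in $C^k_{loc}(\R)$;
\item[(ii)] $W-Y(z-y)$ and its derivatives of order at most two in $(y,a)$ tend to $0$, uniformly in $(z,y)$ and locally uniformly in $a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1: change of unknowns.} Set $\kappa:=\eta(1+a^2)$, $\varrho:=a^2/(1+a^2)$ and $\varpi:=\omega/(1+a^2)$. We treat $\kappa$, $\varrho\in[0,1]$ and $\beta$ as independent parameters, with $\beta$ in the space of zero-average trigonometric polynomials of degree at most $\max n_j$. We seek
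$$W=Y(\xi)+\kappa Z(\xi,y),\qquad\xi=z-y-h(y),$$
where $Z$ and $h$ are $1$-periodic in $y$, $\int_\R ZY'd\xi=0$ and $\int_\T h=0$. Let $\mathcal N:=\partial_\xi^2+2-6Y^2$ and $\mathcal D:=\partial_y-(1+h')\partial_\xi$. With $\beta$ evaluated at $\xi+y+h$, equation \eqref{prof} becomes
\be\label{F}
\mathcal NZ+\varrho(1+\beta)\mathcal D^2W-\varpi\mathcal DW+2(1-\varrho)(1-W^2)-6\kappa YZ^2-2\kappa^2Z^3=0.
\ee
For $1\le i\le k+5$, let $\|\cdot\|_i$ be the norm of the algebra $\mathcal X_i:=H^i(\T;H^1(\R))\subset L^\infty$. We measure $(Z,h,\varpi)$ by
\be\label{norm}
\|Z\|_i+\|Z_{\xi\xi}\|_i+\kappa\|Z_y\|_i+\kappa\varrho\|Z_{yy}\|_i+\|h'\|_{H^i}+\varrho\|h''\|_{H^i}+|\varpi|.
\ee
This norm controls $\sqrt{\kappa\varrho}\,\|Z_{\xi y}\|_i$. So the left-hand side of \eqref{F} is a smooth map into $\mathcal X_i$, whose derivatives are bounded on bounded sets, uniformly in $\kappa\le1$ and $\varrho$. Up to a remainder that is $O(\sqrt\kappa)$ together with its derivatives, it equals
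\be\label{F0}
\mathcal NZ+\kappa\varrho(1+\beta)Z_{yy}-\kappa\varpi Z_y+\varrho(1+\beta)\big((1+h')^2Y''-h''Y'\big)+\big(\varpi(1+h')-2(1-\varrho)\big)Y'.
\ee

{\em Step 2: existence.} For $\beta=0$, \eqref{F0} vanishes at $(Z,h,\varpi)=(-\varrho\xi Y'/2,\,0,\,2(1-\varrho))$. Its differential at this point is
$$\big(\mathcal N+\kappa\varrho\partial_y^2-2\kappa(1-\varrho)\partial_y\big)\dot Z+2\varrho\dot h'Y''+\big(-\varrho\dot h''+2(1-\varrho)\dot h'+\dot\varpi\big)Y'.$$
The operator $-\mathcal N$ is self-adjoint, annihilates $Y'$, and is at least $3$ on the orthogonal complement of $Y'$. The component along $Y'$ therefore determines $(\dot h,\dot\varpi)$, and the orthogonal component then determines $\dot Z$. Fourier series in $y$ show that the inverse is bounded from $\mathcal X_i$ to \eqref{norm}, uniformly in $\kappa$ and $\varrho$.

For $\kappa\le\kappa_0$ and $\|\beta\|_\infty$ small, the contraction principle gives a locally unique solution of \eqref{F}, at distance $O(\|\beta\|_\infty+\sqrt\kappa)$ from the above point. The differential at this solution is still uniformly invertible, for each $i$. The maximum principle gives $|W|<1$. If $\varrho=0$, the solution is $W=Y(z-y)$, $\omega=2$.

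For $\varrho>0$ the solution is smooth in the parameters, and we may differentiate \eqref{F}. Applying $\partial_\beta$ or $\kappa\partial_\kappa$ produces terms bounded in $\mathcal X_i$. Applying $\partial_\varrho$ produces terms involving $h''$, $\kappa Z_{yy}$ and $\kappa Z_{\xi y}$, which are bounded in $\mathcal X_{i-1}$. By induction, the derivatives of the solution of order at most $k+1$ in $(\log\kappa,\varrho)$ and at most $3$ in $\beta$ are uniformly bounded in the norm \eqref{norm} with $i=4$. For $\beta=O(\sqrt\eta)$ and bounded $a$, we have $h=O(\sqrt\eta)$ and $\kappa=O(\eta)$. Interpolation in $a$ then gives (ii).

{\em Step 3: the speed.} Multiply \eqref{prof} by $W_y$ and integrate over $\R\times(0,1)$. Since $\int_{-1}^1g=8\eta/3$, we get
\be\label{energy}
\omega=\frac83\Big(\int_\T\int_\R(\mathcal DW)^2\,d\xi\,dy\Big)^{-1}.
\ee
The integral is close to $4/3$. So $\omega$ is positive and obeys the same derivative bounds as the solution.

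For $\beta=0$ the front is planar, and $\omega=2\sqrt{1+\eta a^2}$. By uniqueness, $\omega$ is invariant under translations of $\beta$. Its differential in $\beta$ at $0$ is thus a translation-invariant linear form on zero-average functions, and vanishes. Now take $\beta=O(\sqrt\eta)$ as in the statement. The $j$-th derivatives of $\log\kappa$ and $\varrho$ in $a$ are $O((1+|a|)^{-j})$. Taylor's formula in $\beta$ therefore gives $|\Sigma_\eta^{(j)}|\le C(1+|a|)^{-j}$ for $j\le k+1$.

It remains to find the pointwise limit of $\Sigma_\eta$. Let $\kappa\to0$ with $a>0$ and $\beta$ fixed. The terms of \eqref{F} containing $\kappa$ tend to $0$ in $\mathcal X_1$. Projecting on $Y'$, we see that $(h,\varpi)$ tends to the locally unique solution of
$$\varpi(1+h')=2(1-\varrho)+\varrho\Big((1+\tilde\beta(y+h))h''+\frac12\tilde\beta'(y+h)(1+h')^2\Big).$$
By \eqref{energy}, $\omega\to2/(1+\int_\T(h')^2)$. The second derivatives in $\beta$ converge too, since the third ones are bounded. To first order in $\beta$, the limit equation reads $2h'=a^2h''+a^2\tilde\beta'/2$. For the $\tilde\beta$ of the statement, its solution satisfies
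$$2\int_\T(h')^2=\eta\sum_j\theta_j\frac{a^4(2\pi n_j)^2}{4+a^4(2\pi n_j)^2}=\eta\Sigma(a).$$
Hence $\Sigma_\eta\to\Sigma$ pointwise, uniformly in $\theta$. With the $C^{k+1}$ bound, this gives (i).
\end{proof}

\subsection{Choice of the medium}

\begin{lemma}\label{flat}
Let $k\ge4$ be even. There are $a_0>0$, integers $n_j$ and a bounded set of parameters $\theta$ with the following property. For each small $\eta$, one can choose $\theta$ in this set so that \eqref{lam} satisfies Hypothesis \ref{bis}, $H$ is convex, and
\be\label{flatness}
\omega(a)=\omega(a_0)+\omega'(a_0)(a-a_0)+O(|a-a_0|^k).
\ee
\end{lemma}

\begin{proof}
{\em Step 1: a model for $\Sigma''$.} Let $l:=k-2$. Take $\Psi\in C_c^\infty(\R)$ with $\Psi(t)=2-t^l$ near $0$ and $0\le\Psi(t)<2$ for $t\ne0$. Take a smooth cutoff $\psi$, equal to $1$ near $0$ and compactly supported in $\{\Psi>0\}$. Let $\mathsf D$ be a closed ball centered at $0$ in the space of polynomials of degree less than $l$, so small that $\Psi_{\mathsf p}:=\Psi+\psi\mathsf p\ge0$ for $\mathsf p\in\mathsf D$.

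The kernel $\mathsf K(t):=\Gamma''(e^t)$ and its derivatives decay exponentially, and
$$\int_\R\mathsf K=2\int_0^\infty\frac{\Gamma(a)}{a^3}\,da=\frac\pi2.$$
Fix a small tolerance $\e>0$. For small $\delta>0$, the function
$$t\mapsto\frac2\pi\int_\R\Psi_{\mathsf p}(\delta t')\,\mathsf K(t/\delta-t')\,dt'$$
is within $\e$ of $\Psi_{\mathsf p}$ in $C^l(\R)$, for all $\mathsf p\in\mathsf D$. Approximate the integral, within $\e$ in the same norm, by a Riemann sum whose nodes $t_j$ are distinct and have $e^{-2t_j}$ rational. Choose $a_0$ such that the numbers $n_j:=e^{-2t_j}/(\pi a_0^2)$ are integers. Then $r_j=a_0e^{t_j}$, and
$$\Sigma''(a_0e^{t/\delta})=\sum_j\theta_jr_j^{-2}\mathsf K(t/\delta-t_j).$$
We thus obtain coefficients $\theta_j(\mathsf p)\ge0$, continuous in $\mathsf p$, for which this function is within $2\e$ of $\Psi_{\mathsf p}$ in $C^l(\R)$.

{\em Step 2: directions near the $z$-axis.} Let $\Xi_{\mathsf p}(t):=\eta^{-1}\omega''(a)$, where $a=a_0e^{t/\delta}$. By Lemma \ref{exp},
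$$\Xi_{\mathsf p}=2(1+\eta a^2)^{-3/2}-\Sigma_\eta''(a).$$
There is $t_+\ge1$, independent of $\eta$, such that $\Xi_{\mathsf p}>0$ whenever $t\ge t_+$ and $\eta(1+a^2)\le\kappa_0$. For small $\eta$, the function $\Xi_{\mathsf p}$ is within $3\e$ of $2-\Psi_{\mathsf p}$ in $C^l((-\infty,t_+])$.

Let $\mathsf q(\mathsf p)$ be the Taylor polynomial of degree $l-1$ of $\Xi_{\mathsf p}$ at $0$. Then $\mathsf p+\mathsf q(\mathsf p)=O(\e)$. If $\e$ is small, Brouwer's theorem gives $\mathsf p\in\mathsf D$ with $\mathsf q(\mathsf p)=0$, and $\mathsf p=O(\e)$. For this $\mathsf p$, the function $\Xi_{\mathsf p}$ vanishes to order $l$ at $0$ and is $O(\e)$-close to $2-\Psi$ in $C^l((-\infty,t_+])$. It is therefore positive for $t\ne0$. This proves \eqref{flatness}, and shows that $\omega''\ge0$ for $\eta(1+a^2)\le\kappa_0$. As $\beta$ is even, the same holds near the opposite direction.

{\em Step 3: the other directions.} Rescale $t$ by $\eta$ and $x'$ by $\sqrt\eta$. This removes the factor $\eta^{-1}$ from \eqref{lam} and does not affect convexity. It remains to treat the directions $(\sin\phi,0,\dots,0,\cos\phi)$ with $\sin^2\phi\ge\kappa_0/4$. There we seek a front $W(s,z)$, $1$-periodic in $z$, solving the uniformly elliptic equation
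$$\sin^2\!\phi\,(1+\beta)W_{ss}+(\cos\phi\,\partial_s+\partial_z)^2W+cW_s+g(W)=0\quad\text{in }\R\times\T.$$
For $\beta=0$ and $\eta=0$, a solution is $(W,c)=(Y,0)$. On the mode $e^{inz}$, $n\in2\pi\Z$, the linearized operator is unitarily equivalent to $\mathcal N-n^2\sin^2\phi$. So it is self-adjoint and Fredholm, with kernel spanned by $Y'$. The implicit function theorem, applied to $W-Y\in H^4$ orthogonal to $Y'$, gives fronts that depend smoothly on $(\phi,\beta,\eta)$. Multiplication by $W_s$ gives $c\iint W_s^2=8\eta/3$. Hence $c/\eta\to2$ in $C^2$ with respect to $\phi$ as $\eta\to0$. In particular $c>0$ and $c+\partial_\phi^2c>0$.

By rotation invariance in $x'$, every direction now carries a front with positive speed. As $g'(\pm1)<0$, Hypothesis \ref{bis} holds. Steps 2 and 3 show that $H$ is convex in the plane $(p_1,p_N)$. It is even in $p_1$ and depends only on $(|p'|,p_N)$, so it is convex in $\R^N$.
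\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2} and of Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th1}]
Under Hypothesis \ref{ign} or \ref{bis}, the inclusions are Propositions \ref{low} and \ref{up} with $\e=0$. Under Hypothesis \ref{kpp}, $H$ is convex, and they follow from Propositions \ref{lowkpp} and \ref{upkpp} and from \eqref{HL}. If $d_H(U,U_\rho)<+\infty$, then $\tau_{U_\rho}-\tau_U$ is bounded, by the second inequality in \eqref{tau}. The first inequality in \eqref{tau} then gives the estimate on the Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part (i) follows from Theorem \ref{th1} and \eqref{HL}. In (ii), decreasing $\e$ preserves convexity, so we may assume $\e\le c_-/2$. Propositions \ref{low} and \ref{up}, together with \eqref{HL} and $\mathcal K_\e+\overline{B_\e}=\overline{\W_0}$, give
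$$U_\rho+(t-C\log t)\overline{\W_0}\subset E_\lambda(t)\subset\overline U+(t+C\log t)\overline{\W_0}$$
for large $t$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The assumption implies $\mathcal U(U_\rho)=\mathcal U(U)=\Sph\setminus\mathcal B(U)$. So each point of $\mathcal C$ is a limit of points of $U_\rho/t$ as $t\to+\infty$, and each limit of points of $U/t$ along a sequence of times lies in $\mathcal C$. Hence $d(\cdot,U/t)$ and $d(\cdot,U_\rho/t)$ converge locally uniformly to $d(\cdot,\mathcal C)$. By scaling and stability, $\tau_U(tx)/t$ and $\tau_{U_\rho}(tx)/t$ converge locally uniformly to $\tau_{\mathcal C}(x)$. Theorem \ref{th1}, applied for all $\lambda$, gives both limits. The last statement holds because $\tau_{\mathcal C}$ is continuous and positively homogeneous of degree one.
\end{proof}

\subsection{Optimality of the exponent: proof of Theorem \ref{th3}}

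Choose an even $k\ge4$ with $1/2-1/k>\gamma$, and take the equation of Lemma \ref{flat}. It satisfies Hypothesis \ref{bis} and \eqref{supt}. Write $\omega_0:=\omega(a_0)$ and $\omega_1:=\omega'(a_0)$.

For large $T$, put $\varsigma:=T^{-1/k}$. Let $G$ solve the heat equation $G_t=G_{xx}$ in $\R$, with $G(0,x)=\varsigma(\sqrt{T+x^2}-\sqrt T)$. By scaling and convexity, there is a universal constant $g_0>0$ such that
$$|G_x|\le\varsigma,\qquad0\le G_{xx}\le\varsigma T^{-1/2},\qquad|G_{xxx}|\le C\varsigma/T,\qquad G(T,\cdot)\ge12g_0\varsigma\sqrt T.$$
Set $\nu:=g_0\varsigma T^{-1/2}$. Evaluating $G$ and its derivatives at $(t,x_1-\omega_1t)$, define
$$y:=(\omega_0+6\nu)t-a_0x_1-G+y_0,\qquad a:=a_0+G_x,\qquad\overline v:=W(z,y;a)+\eta\nu,$$
where $W(\cdot,\cdot;a)$ is the front of Lemma \ref{exp} and $y_0$ is a constant chosen below.

We have $\partial_{x_1}y=-a$. By \eqref{flatness}, $\partial_ty=\omega(a)+6\nu-G_{xx}+O(\varsigma^k)$. Using \eqref{prof}, we find
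\begin{align*}
&\partial_t\overline v-(1+\beta)\Delta_{x'}\overline v-\eta^{-1}\big(\overline v_{zz}+g(\overline v)\big)\\
&\qquad=\nu\big(6W_y-g'(W)\big)+G_{xx}\big(\beta W_y+2a(1+\beta)W_{ya}-\omega_1W_a\big)+O(\varsigma^k+\varsigma/T).
\end{align*}
By Lemma \ref{exp}, as $\eta\to0$, the first bracket tends uniformly to $6(1-Y^2)-2+6Y^2=4$, and the second one tends uniformly to $0$. We fix $\eta$, independently of $T$, so that the first bracket is at least $3$ and the second is at most $g_0$ in absolute value. Since $\varsigma^k=1/T=o(\nu)$, the right-hand side is at least $2\nu-o(\nu)$. So $\overline v$ is a supersolution of \eqref{lam} when $T$ is large.

As $g'(1)<0$, the maximum principle shows that $1-W$ decays exponentially as $z-y\to-\infty$, uniformly for $a$ near $a_0$. Since $U$ is bounded, the choice $y_0=C\log T$, with $C$ large, gives $\overline v(0,\cdot)\ge1$ on $U$. Also $\overline v\ge-1$ everywhere. By comparison, $2u-1\le\overline v$.

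At time $T$,
$$z-y\ge z+a_0x_1-\omega_0T+6g_0\varsigma\sqrt T-y_0.$$
Hence $u(T,\cdot)\to0$ as $T\to+\infty$, uniformly in the half-space
$$\big\{z+a_0x_1\ge\omega_0T-3g_0T^{1/2-1/k}\big\}.$$
On the other hand, by \eqref{supt}, the set $T\overline{\W_0}$ meets the hyperplane $\{z+a_0x_1=\omega_0T\}$. Therefore $d_H(E_\lambda(T),U+T\W_0)\ge cT^{1/2-1/k}$ for some $c>0$ and all large $T$. Since $1/2-1/k>\gamma$, Theorem \ref{th3} follows.\qed

\end{document}
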